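\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Monotone projection and the pressureless Euler equations\\ with a semiconvex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hynd's theorem that the pressureless Euler equations on the line, with a semiconvex interaction potential, have a global weak solution which dissipates energy and satisfies an entropy inequality. We solve one ordinary differential equation in $L^2(0,1)$ and project its solution onto the cone of nondecreasing functions. This projection preserves the order defined by the cone, and that fact yields the sticky particle property, the entropy inequality and the compactness needed to solve the equation. No particle approximation is used, and the initial velocity only has to be square integrable.
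\end{abstract}

\section{Introduction}
This note concerns the {\it pressureless Euler equations}
\be\label{PE}
\begin{aligned}
\partial_t\rho+\partial_x(\rho v)&=0,\\
\partial_t(\rho v)+\partial_x(\rho v^2)&=-\rho(W'*\rho)
\end{aligned}
\ee
in $\R\times(0,\infty)$. They describe a distribution of mass $\rho$ which moves with velocity $v$, is accelerated by a pair potential $W$, and sticks together on impact. Hynd \cite{Hynd1} solved the initial value problem for semiconvex $W$ by passing to the limit in finite systems of colliding particles. Our aim is to prove his theorem by a direct construction.

As in \cite{Hynd1}, the potential $W\in C^1(\R)$ is even, and there are constants $c,C>0$ such that
\be\label{Whyp}
x\mapsto W(x)+\frac c2x^2\ \text{ is convex}\qquad\text{and}\qquad |W'(x)|\le C(1+|x|),\quad x\in\R.
\ee
Since mass can concentrate, $\rho$ takes its values in the set ${\cal P}(\R)$ of Borel probability measures on $\R$. We give this set the narrow topology, which is defined by duality with bounded continuous functions.

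\begin{defn}
Let $\rho_0\in{\cal P}(\R)$ and $v_0\in L^2(\rho_0)$. A {\it weak solution pair} of \eqref{PE} with initial data $\rho_0,v_0$ consists of a narrowly continuous curve $t\mapsto\rho_t$ in ${\cal P}(\R)$ and a Borel function $v:\R\times(0,\infty)\to\R$ such that, for all $\phi\in C_c^\infty(\R\times[0,\infty))$,
\begin{align}
\int_0^\infty\!\!\int_\R(\partial_t\phi+v\partial_x\phi)\,d\rho_tdt+\int_\R\phi(\cdot,0)\,d\rho_0&=0,\label{mass}\\
\int_0^\infty\!\!\int_\R(v\partial_t\phi+v^2\partial_x\phi)\,d\rho_tdt+\int_\R\phi(\cdot,0)v_0\,d\rho_0&=\int_0^\infty\!\!\int_\R\phi\,(W'*\rho_t)\,d\rho_tdt.\label{momentum}
\end{align}
\end{defn}

We will label the mass from left to right by $m\in(0,1)$, so that its position at time $t$ is a nondecreasing function $X_t\in L^2(0,1)$. Let $P$ be the projection of $L^2(0,1)$ onto the nondecreasing functions, and let
\be\label{force}
F(X)(m):=-\int_0^1W'(X(m)-X(m'))\,dm'
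\ee
be the force. Our solution is given by
\be\label{idea}
X_t=PY_t,\qquad\text{where}\qquad \ddot Y_t=F(X_t)+c(Y_t-X_t).
\ee
The term $c(Y_t-X_t)$ is orthogonal to every function of $X_t$, and so it will not appear in the momentum balance. Its purpose is to make $cY_t-\ddot Y_t=cX_t-F(X_t)$, which is a nondecreasing function of $m$ by the semiconvexity of $W$. This sign condition leads to the following result.

\begin{thm}\label{mainThm}
Suppose that $W\in C^1(\R)$ is even and satisfies \eqref{Whyp}, that $\rho_0\in{\cal P}(\R)$ has a finite second moment, and that $v_0\in L^2(\rho_0)$. Then \eqref{PE} has a weak solution pair $\rho,v$ with initial data $\rho_0,v_0$ and the following properties.

\noindent $(i)$ With $v(\cdot,0):=v_0$, the energy
\be\label{energy}
E(t):=\frac12\int_\R v(x,t)^2d\rho_t(x)+\frac12\int_\R\int_\R W(x-y)\,d\rho_t(x)d\rho_t(y)
\ee
is finite and satisfies $E(t)\le E(s)$ for all $0\le s\le t$.

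\noindent $(ii)$ For almost every $t>0$,
\be\label{entropy}
(v(x,t)-v(y,t))(x-y)\le\frac{\sqrt c}{\tanh(\sqrt c\,t)}(x-y)^2
\ee
for all $x,y$ in a Borel set of full $\rho_t$ measure.
\end{thm}

\begin{rem}
Theorem \ref{mainThm} contains the main theorem of \cite{Hynd1}. There $(i)$ is asserted for almost all $s\le t$, and $v_0$ is assumed to be absolutely continuous on $\R$. Such a function is uniformly continuous, so it grows at most linearly and belongs to $L^2(\rho_0)$.
\end{rem}

The existence theory for \eqref{PE} goes back to E, Rykov and Sinai \cite{ERS} and to Brenier and Grenier \cite{BG}. The proof in \cite{Hynd1} constructs finite sticky particle systems, follows several estimates through their collisions, and takes a limit of measures on path space. Hynd later obtained the solution from a flow map, again as a limit of particle systems \cite{Hynd2}; see also \cite{Hynd3}. The quantitative sticky particle property with the weight $\sinh(\sqrt c\,t)$, which we recover in Proposition \ref{stickyProp}, is his discovery. The formula for the velocity as a conditional expectation in Proposition \ref{avgProp} is due to Dermoune \cite{Der} when $W\equiv0$ and appears in \cite{Hynd2} for general $W$. More recently, Xie et al.\ \cite{Xie} used particle systems to find compactly supported solutions, not necessarily sticky, for certain potentials which are not semiconvex. Hynd and Kim \cite{HK} gave a Lagrangian proof of uniqueness for $W\equiv0$.

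The closest work in method begins with the formula $X_t=P(X_0+tV_0)$ of Natile and Savar\'e \cite{NS} for $W\equiv0$. Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} treated general forces by differential inclusions, and showed that their solutions, when sticky, are projections of curves with acceleration $F(X_t)$. Cavalletti, Sedjro and Westdickenberg \cite{CSW} verified the projection formula without particles for $W\equiv0$ and for the Euler--Poisson system. Lemma \ref{orthLem} and the passage to the weak formulation follow their paper. Projections which preserve the order of their own cone were studied by Isac and N\'emeth \cite{IN}, and the version of Lemma \ref{orderLem} in $\R^n$ is a theorem of N\'emeth and N\'emeth \cite{NN}. Our proof of that lemma adapts the reasoning behind the max--min formula of isotonic regression \cite{BBBB}. To our knowledge, the new ingredients here are the additional term in \eqref{idea} and the use of order preservation in place of the analysis of collisions. We prove everything we need apart from textbook facts of real analysis.

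In section \ref{projSect} we establish three lemmas on nondecreasing functions. In section \ref{trajSect} we derive the sticky particle property, the velocity and the energy of the curve \eqref{idea}, and in section \ref{eulerSect} we deduce Theorem \ref{mainThm}. The differential equation in \eqref{idea} is solved in the appendix.

\section{Projection onto monotone functions}\label{projSect}
Let $H:=L^2(0,1)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The nondecreasing functions form a closed convex cone $K\subset H$, and we use right continuous representatives for its elements. We write
$$
Y\preceq Z\quad\text{when}\quad Z-Y\in K.
$$
This relation compares increments of functions rather than their values. As for any closed convex cone, the nearest point projection $P:H\to K$ is $1$-Lipschitz and positively homogeneous, and
\be\label{polar}
\langle Y-PY,Z\rangle\le0\quad\text{for all }Y\in H,\ Z\in K.
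\ee
For $X\in K$, let $X_\#dm$ be the image of Lebesgue measure under $X$. The functions of $X$ form the closed subspace
$$
H_X:=\{g\circ X: g\in L^2(X_\#dm)\}\subset H.
$$

\begin{lem}\label{orthLem}
If $Y\in H$ and $X=PY$, then $Y-X$ is orthogonal to $H_X$.
\end{lem}
\begin{proof}
If $g:\R\to\R$ is Lipschitz, then $X+\epsilon\,g\circ X\in K$ for all small $\epsilon$ of either sign. The distance from this function to $Y$ is least at $\epsilon=0$, so $\langle Y-X,g\circ X\rangle=0$. Lipschitz functions are dense in $L^2(X_\#dm)$.
\end{proof}

The next lemma is the main tool.

\begin{lem}\label{orderLem}
If $Y_1\preceq Y_2$, then $PY_1\preceq PY_2$.
\end{lem}
\begin{proof}
1. Let $Y_1,Y_2\in H$ be arbitrary and put $X_i=PY_i$. We claim that if $I=\{X_1<\alpha,\ X_2>\beta\}$ has positive length, then
\be\label{maxmin}
\frac1{|I|}\int_I(Y_2-Y_1)\,dm\ge\beta-\alpha.
\ee
Let $\chi_1$ and $\chi_2$ be the indicator functions of $\{X_1\ge\alpha\}$ and $\{X_2>\beta\}$, so that $\chi_i\in K\cap H_{X_i}$. These two sets are final segments of $(0,1)$ and are therefore nested. As $I$ is nonempty, its indicator function is $\chi_2-\chi_1$. By Lemma \ref{orthLem} and \eqref{polar},
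$$
\int_I(Y_1-X_1)\,dm=\langle Y_1-X_1,\chi_2\rangle\le0,\qquad
\int_I(Y_2-X_2)\,dm=-\langle Y_2-X_2,\chi_1\rangle\ge0.
$$
Subtracting gives \eqref{maxmin}, since $X_2-X_1>\beta-\alpha$ on $I$.

2. Now assume that $Y_2-Y_1\in K$, set $\Delta=X_2-X_1$, and let $0<a<b<1$. We must show that $\Delta(a)\le\Delta(b)$. This is clear if $X_1(a)=X_1(b)$. Otherwise, take $0<2\epsilon<X_1(b)-X_1(a)$ and consider
$$
I=\{X_1<X_1(a)+\epsilon,\ X_2>X_2(a)-\epsilon\},\qquad
J=\{X_2<X_2(b)+\epsilon,\ X_1>X_1(b)-\epsilon\}.
$$
Both sets have positive length by right continuity, and $I$ lies to the left of $J$ by the choice of $\epsilon$. We apply \eqref{maxmin} to $I$, and with the indices exchanged to $J$, to find
$$
\Delta(a)-2\epsilon\le\frac1{|I|}\int_I(Y_2-Y_1)\,dm\le\frac1{|J|}\int_J(Y_2-Y_1)\,dm\le\Delta(b)+2\epsilon.
$$
It remains to let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{intervalLem}
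Let $Z\in K$.

\noindent $(i)$ If $0\preceq X\preceq Z$, then $H_X\subset H_Z$.

\noindent $(ii)$ For each $R>0$, the set $\{X: 0\preceq X\preceq Z,\ \|X\|\le R\}$ is precompact in $H$.
\end{lem}
\begin{proof}
If $0\preceq X\preceq Z$, then $|X(a)-X(b)|\le|Z(a)-Z(b)|$ for all $a,b\in(0,1)$. Thus $X$ is a Lipschitz function of $Z$, which proves $(i)$. Integrating in $b$ gives $|X|\le\|X\|+\|Z\|+|Z|$ pointwise. So $(ii)$ follows from Helly's selection theorem and dominated convergence.
\end{proof}

\section{Lagrangian trajectories}\label{trajSect}
From now on the hypotheses of Theorem \ref{mainThm} are in force. Let $X_0\in K$ be the quantile function of $\rho_0$, so that $(X_0)_\#dm=\rho_0$, and let $V_0:=v_0\circ X_0\in H$. We also set
$$
S(t):=\frac{\sinh(\sqrt c\,t)}{\sqrt c}\qquad\text{and}\qquad G(X):=cX-F(X).
$$
Note that $S''=cS$, $S(0)=0$ and $S'(0)=1$. If $X\in K$ and $\rho=X_\#dm$, then $F(X)=-(W'*\rho)\circ X$. Moreover, $x\mapsto cx+(W'*\rho)(x)$ is nondecreasing by \eqref{Whyp}. Consequently,
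\be\label{FG}
F(X)\in H_X\quad\text{and}\quad G(X)\in K\qquad\text{for all }X\in K.
\ee

By Proposition \ref{odeProp} in the appendix, there is $Y\in C^2([0,\infty);H)$ with
\be\label{ode}
\ddot Y_t=cY_t-G(PY_t),\qquad Y_0=X_0,\qquad\dot Y_0=V_0.
\ee
This is the equation in \eqref{idea}. We fix such a solution, put $X_t:=PY_t$ and $H_t:=H_{X_t}$, and let $\Pi_t$ be the orthogonal projection onto $H_t$. The curve $X$ is locally Lipschitz in $H$, so it is differentiable almost everywhere and is the integral of its derivative. By Fubini's theorem, such a curve has a representative which is locally absolutely continuous in $t$ for almost every $m$. We may therefore use the ordinary chain rule under integrals in $m$.

\subsection{Quantitative stickiness}
\begin{prop}\label{stickyProp}
For $0<s\le t$,
\be\label{sticky}
\frac{X_t}{S(t)}\preceq\frac{X_s}{S(s)}\qquad\text{and}\qquad H_t\subset H_s.
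\ee
\end{prop}
\begin{proof}
By \eqref{ode}, the derivative of $S'(t)Y_t-S(t)\dot Y_t$ is $S(t)G(X_t)$. In view of \eqref{FG},
$$
-S(t)^2\frac d{dt}\frac{Y_t}{S(t)}=S'(t)Y_t-S(t)\dot Y_t=X_0+\int_0^tS(r)G(X_r)\,dr\in K.
$$
Hence $Y_t/S(t)\preceq Y_s/S(s)$. We obtain the first claim by applying $P$ and Lemma \ref{orderLem}, and then the second from Lemma \ref{intervalLem}$(i)$.
\end{proof}

\subsection{Averaging of velocities}
Define
$$
U_t:=V_0+\int_0^tF(X_s)\,ds\qquad\text{and}\qquad V_t:=\Pi_tU_t,\qquad t\ge0.
$$
The notation is consistent at $t=0$ because $V_0\in H_0$. Here $U_t$ is the initial velocity plus the accumulated force, and $V_t$ is its average over the mass which occupies a common position at time $t$.

\begin{prop}\label{avgProp}
If $X$ is differentiable at $t>0$, then $\dot X_t=V_t$.
\end{prop}
\begin{proof}
For $s\ge t$ we have $X_s\in H_s\subset H_t$, and differentiating from the right shows that $\dot X_t\in H_t$. For $0<s\le t$, Lemma \ref{orthLem} and the inclusion $H_t\subset H_s$ give
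\be\label{invisible}
\Pi_t(Y_s-X_s)=0.
\ee
Differentiating in $s$ from the left, we find $\dot X_t=\Pi_t\dot X_t=\Pi_t\dot Y_t$. Finally, $\dot Y_t=U_t+c\int_0^t(Y_s-X_s)\,ds$ by \eqref{ode}, so \eqref{invisible} also gives $\Pi_t\dot Y_t=\Pi_tU_t$.
\end{proof}

\subsection{Energy identity}
The potential energy
$$
{\cal W}(X):=\frac12\int_0^1\!\!\int_0^1W(X(m)-X(m'))\,dm\,dm'
$$
is finite on $H$, as $W$ grows at most quadratically.

\begin{prop}\label{energyProp}
For every $t\ge0$,
\be\label{energyId}
\frac12\|V_t\|^2+{\cal W}(X_t)=\frac12\|V_0\|^2+{\cal W}(X_0)-\frac12\|U_t-V_t\|^2,
\ee
and this quantity is nonincreasing in $t$.
\end{prop}
\begin{proof}
Since $W'$ is odd and grows at most linearly, the chain rule shows that ${\cal W}(X_t)$ is locally absolutely continuous with derivative $-\langle F(X_t),V_t\rangle$. Since $F(X_t)\in H_t$,
$$
\frac d{dt}\frac12\|U_t\|^2=\langle F(X_t),U_t\rangle=\langle F(X_t),V_t\rangle.
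$$
Thus $\frac12\|U_t\|^2+{\cal W}(X_t)$ is constant. This is \eqref{energyId}, because $\|U_t\|^2=\|V_t\|^2+\|U_t-V_t\|^2$.

If $0<s\le t$, then $U_t-U_s=\int_s^tF(X_r)\,dr$ belongs to $H_s$ by \eqref{FG} and \eqref{sticky}. Therefore
$$
\|U_s-V_s\|=\dist(U_s,H_s)=\dist(U_t,H_s)\le\dist(U_t,H_t)=\|U_t-V_t\|.
$$
For $s=0$ the left hand side vanishes, so the inequality holds in that case too.
\end{proof}

\section{Solutions in Eulerian variables}\label{eulerSect}
We now prove Theorem \ref{mainThm}. Set $\rho_t:=(X_t)_\#dm$. This curve is narrowly continuous since $X$ is continuous in $H$.

\medskip\noindent\underline{The velocity field}. Let $\mu_t$ be the image of the signed measure $U_t\,dm$ under $X_t$. By the definition of $\Pi_t$, we have $V_t=(d\mu_t/d\rho_t)\circ X_t$. To select these densities measurably in $t$, we put
$$
v(x,t):=\lim_{n\to\infty}\frac{\mu_t([x-1/n,x+1/n])}{\rho_t([x-1/n,x+1/n])}
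$$
where the quotients are defined and have a finite limit, and $v(x,t):=0$ elsewhere. If $\psi$ is bounded and Lipschitz, then $\langle U_t,\psi(X_t-x)\rangle$ and $\langle1,\psi(X_t-x)\rangle$ are continuous in $(x,t)$. The numerator and denominator above are pointwise limits of such functions, so $v$ is Borel. The differentiation theorem for Radon measures \cite[section 1.6]{EG} asserts that $v(\cdot,t)=d\mu_t/d\rho_t$ holds $\rho_t$ almost everywhere. That is,
\be\label{vV}
V_t=v(X_t,t)\quad\text{in $H$, for every }t>0.
\ee

\medskip\noindent\underline{The weak formulation}. Let $\phi\in C_c^\infty(\R\times[0,\infty))$. By Proposition \ref{avgProp} and \eqref{vV},
$$
\frac d{dt}\phi(X_t,t)=(\partial_t\phi+v\partial_x\phi)(X_t,t)=:Z_t
$$
for almost every $t$. Integrating in $m$ and $t$ gives \eqref{mass}. Moreover $Z_t\in H_t$, so $\langle Z_t,U_t\rangle=\langle Z_t,V_t\rangle$ and
\begin{align*}
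\frac d{dt}\langle\phi(X_t,t),U_t\rangle
&=\langle Z_t,V_t\rangle+\langle\phi(X_t,t),F(X_t)\rangle\\
&=\int_\R(v\partial_t\phi+v^2\partial_x\phi)\,d\rho_t-\int_\R\phi\,(W'*\rho_t)\,d\rho_t.
\end{align*}
Integrating in $t$ gives \eqref{momentum}, as $U_0=v_0\circ X_0$.

\medskip\noindent\underline{Proof of $(i)$}. By \eqref{vV}, $E(t)=\frac12\|V_t\|^2+{\cal W}(X_t)$. The claim is then Proposition \ref{energyProp}.

\medskip\noindent\underline{Proof of $(ii)$}. Suppose that $X$ is differentiable at $t>0$, and put $\kappa:=S'(t)/S(t)=\sqrt c/\tanh(\sqrt c\,t)$. Since $K$ is closed, Propositions \ref{stickyProp} and \ref{avgProp} give
$$
\kappa X_t-V_t=-S(t)\frac d{dt}\frac{X_t}{S(t)}\in K.
$$
Choose a $\sigma$-compact set $\Omega\subset(0,1)$ of full measure on which $X_t$ is continuous and $\kappa X_t-v(X_t,t)$ is nondecreasing. Then $X_t(\Omega)$ is $\sigma$-compact and has full $\rho_t$ measure. If $x=X_t(a)>y=X_t(b)$ with $a,b\in\Omega$, then $a>b$, and so
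$$
\kappa x-v(x,t)\ge\kappa y-v(y,t).
$$
This is \eqref{entropy}, and the proof of Theorem \ref{mainThm} is complete.\qed

\appendix

\section{The auxiliary equation}
We solve \eqref{ode} by Tonelli's classical method of delayed arguments. The compactness which this method requires is supplied by Lemmas \ref{orderLem} and \ref{intervalLem}.

\begin{prop}\label{odeProp}
The initial value problem \eqref{ode} has a solution $Y\in C^2([0,\infty);H)$.
\end{prop}
\begin{proof}
Composition with a continuous function of at most linear growth is a continuous operation on $L^2((0,1)^2)$. So by \eqref{force} and \eqref{Whyp}, $G:H\to H$ is continuous and $\|G(X)\|\le C+(c+2C)\|X\|$. By variation of constants, it suffices to find a continuous curve with
\be\label{duhamel}
Y_t=A_t-\int_0^tS(t-s)G(PY_s)\,ds,\qquad\text{where}\quad A_t:=S'(t)X_0+S(t)V_0.
\ee

For $n\in\N$, let $Y^n_t:=X_0$ for $t\le0$ and
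\be\label{delay}
Y^n_t:=A_t-\int_0^tS(t-s)G(PY^n_{s-1/n})\,ds,\qquad t\ge0.
\ee
This defines $Y^n$ successively on the intervals $[k/n,(k+1)/n]$. Fix $T>0$. As $\|PY\|\le\|Y\|$, there is a constant $C_T$ independent of $n$ such that
$$
\|Y^n_t\|\le C_T\Big(1+\int_0^t\|Y^n_s\|\,ds\Big),\qquad 0\le t\le T.
$$
Gronwall's inequality bounds $Y^n$ on $[0,T]$ uniformly in $n$, and differentiating \eqref{delay} then bounds $\dot Y^n$. The curves $X^n:=PY^n$ are thus uniformly bounded and uniformly Lipschitz on $[-1,T]$.

By \eqref{FG}, the integral in \eqref{delay} belongs to $K$. Hence $Y^n_t\preceq A_t$, and Lemma \ref{orderLem} gives
$$
0\preceq X^n_t\preceq PA_t,\qquad t\ge0.
$$
Lemma \ref{intervalLem}$(ii)$ shows that $\{X^n_t:n\in\N\}$ is precompact for each $t$. By the Arzel\`a--Ascoli theorem, a subsequence of $X^n$ converges locally uniformly to a continuous curve $X$. Along this subsequence $G(X^n_{s-1/n})\to G(X_s)$ for each $s\ge0$, with a bound that is uniform for $s\le T$. It follows that $Y^n_t$ converges to $Y_t:=A_t-\int_0^tS(t-s)G(X_s)\,ds$. Since $P$ is continuous, $X_t=PY_t$, and so $Y$ solves \eqref{duhamel}.
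\end{proof}

\begin{thebibliography}{99}

\bibitem{BBBB}
R.~E. Barlow, D.~J. Bartholomew, J.~M. Bremner, and H.~D. Brunk.
\newblock {\em Statistical inference under order restrictions}.
\newblock Wiley, 1972.

\bibitem{BGSW}
Y.~Brenier, W.~Gangbo, G.~Savar\'e, and M.~Westdickenberg.
\newblock Sticky particle dynamics with interactions.
\newblock {\em J. Math. Pures Appl. (9)}, 99(5):577--617, 2013.

\bibitem{BG}
Y.~Brenier and E.~Grenier.
\newblock Sticky particles and scalar conservation laws.
\newblock {\em SIAM J. Numer. Anal.}, 35(6):2317--2328, 1998.

\bibitem{CSW}
F.~Cavalletti, M.~Sedjro, and M.~Westdickenberg.
\newblock A simple proof of global existence for the 1D pressureless gas dynamics equations.
\newblock {\em SIAM J. Math. Anal.}, 47(1):66--79, 2015.

\bibitem{Der}
A.~Dermoune.
\newblock Probabilistic interpretation of sticky particle model.
\newblock {\em Ann. Probab.}, 27(3):1357--1367, 1999.

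\bibitem{ERS}
W.~E, Y.~Rykov, and Y.~Sinai.
\newblock Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics.
\newblock {\em Comm. Math. Phys.}, 177(2):349--380, 1996.

\bibitem{EG}
L.~C. Evans and R.~F. Gariepy.
\newblock {\em Measure theory and fine properties of functions}.
\newblock CRC Press, 1992.

\bibitem{Hynd1}
R.~Hynd.
\newblock Sticky particles and the pressureless Euler equations in one spatial dimension.
\newblock arXiv:1804.09340, 2018.

\bibitem{Hynd3}
R.~Hynd.
\newblock Newton's second law with a semiconvex potential.
\newblock arXiv:1812.07089, 2018.

\bibitem{Hynd2}
R.~Hynd.
\newblock A trajectory map for the pressureless Euler equations.
\newblock {\em Trans. Amer. Math. Soc.}, 373, 2020. arXiv:1902.04197.

\bibitem{HK}
R.~Hynd and H.~K. Kim.
\newblock Uniqueness of pressureless flow.
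\newblock arXiv:2610.11927, 2026.

\bibitem{IN}
G.~Isac and A.~B. N\'emeth.
\newblock Monotonicity of metric projections onto positive cones of ordered Euclidean spaces.
\newblock {\em Arch. Math.}, 46:568--576, 1986.

\bibitem{NS}
L.~Natile and G.~Savar\'e.
\newblock A Wasserstein approach to the one-dimensional sticky particle system.
\newblock {\em SIAM J. Math. Anal.}, 41(4):1340--1365, 2009.

\bibitem{NN}
A.~B. N\'emeth and S.~Z. N\'emeth.
\newblock Isotonicity of the projection onto the monotone cone.
\newblock arXiv:1201.4677, 2012.

\bibitem{Xie}
A.~Xie, E.~Alayande, C.~Chun, Y.~Li, R.~Mawalkar, A.~Tudorascu, and A.~Van.
\newblock On one-dimensional pressureless Euler--Poisson systems: existence for non-semiconvex interaction potentials.
\newblock arXiv:2610.25754, 2026.

\end{thebibliography}

\end{document}
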